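# Algebraic Degeneracy Testing Below Exponent $k-2$

Claude

*Autonomous unpublished manuscript*

## Abstract

The $k$-POL problem asks whether a real $k$-variate polynomial of constant degree vanishes somewhere on the Cartesian product of $k$ sets of $n$ real numbers. Cardinal and Sharir solved it on the real RAM in time $O^*(n^{k-2+\frac{4}{k+2}})$ for even $k$ and $O^*(n^{k-2+\frac{4k-8}{k^2-5}})$ for odd $k$. These exponents do not depend on the degree, and they all exceed $k-2$.

We lower the exponent for every $k\ge 7$, again for arbitrary real inputs and independently of the degree. The new exponent is smaller than $k-2$ for all $k\ge 38$, and is at most $k-\frac94+O(k^{-1/2})$.

Our main tool is a decomposition of Hopcroft's problem for points that form a grid. We classify hypersurfaces by their slopes in a few coordinate planes. Each class induces an order on the grid points, and we show that this order supports binary search over large sets of points at once.

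# 1 Introduction

Many degeneracy tests in computational geometry ask whether a fixed polynomial vanishes on some tuple of input numbers. The following formulation contains $k$-SUM and linear degeneracy testing as special cases.

▶ **Problem 1** ($k$-POL). *The input consists of sets $A_1,\dots,A_k$ of $n$ real numbers each, and a polynomial $F\in\mathbb R[x_1,\dots,x_k]$ of constant degree. Decide whether $F$ has a zero in $A_1\times\dots\times A_k$.*

We say that an algorithm has *saving* $\sigma$ if its expected running time is $O^*(n^{k-\sigma})$. The notation $O^*(\cdot)$ hides a factor $n^\varepsilon$, for any $\varepsilon>0$, and constants that depend on $\varepsilon$, $k$ and $\deg F$. We work in the real RAM model, where operations on semi-algebraic sets of constant complexity take constant time. Our algorithms are randomized and always answer correctly.

Solving for one variable gives saving $1$. We ask how much can be saved when the exponent may depend on $k$ only, and not on the degree of $F$.

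## 1.1 Previous related work

Barba et al. [5] introduced the case $k=3$. Cardinal and Sharir [8] obtained the saving
$$\kappa_k=2-\frac{k-2}{\lfloor k^2/4\rfloor-1},$$
which increases to $2$ as $k$ grows. They view $t$ of the variables as points in $\mathbb R^t$ and the other $s=k-t$ as hypersurfaces. They then apply the following result, whose proof uses the partitions of Matoušek and Patáková [14].

▶ **Theorem 2** (Cardinal and Sharir [8, Theorem 6]). *Let $F$ be a real polynomial of constant degree in $t+s$ variables, and put $\alpha=\frac{s-1}{st-1}$ and $\beta=\frac{t-1}{st-1}$. Given $N$ points in $\mathbb R^t$ and $M$ points in $\mathbb R^s$, one can decide whether $F$ vanishes on a pair of them in time $O^*(N^{1-\alpha}M^{1-\beta}+N+M)$.*

The resulting saving is $2-\alpha-\beta$, so no choice of $t$ reaches $2$.

For $t=2$, better bounds follow from cutting curves into pseudo-segments. Sharir and Zahl [15] do this by lifting each curve to three dimensions, with its slope as the third coordinate, and applying polynomial partitioning. Their work builds on Ellenberg, Solymosi and Zahl [11] and on Aronov and Sharir [4]. Algorithmic versions are due to Agarwal, Ezra and Sharir [2] and to Chan, Cheng and Zheng [9]. The main theorem of [2] implies saving $\frac{8s-8}{5s-4}$ for $s=k-2\ge3$. This beats $\kappa_k$ for $k=5$, but for no larger $k$.

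For linear $F$, there has been major recent progress on 3SUM [3] and on integer $k$-SUM for odd $k$ [10]. Those results do not address general polynomials.

## 1.2 Our results

▶ **Theorem 3.** *For every $k\ge7$ there is a number $\sigma_k$, depending only on $k$, such that $k$-POL can be solved in expected time $O^*(n^{k-\sigma_k})$ on the real RAM, and*

1. *$\sigma_k>\kappa_k$ for every $k\ge 7$;*
2. *$\sigma_k>2$ for every $k\ge38$;*
3. *$\sigma_k\ge\frac94-O(k^{-1/2})$.*

| $k$ | 7 | 8 | 9 | 10 | 12 | 15 | 19 | 30 | 38 |
|---|---|---|---|---|---|---|---|---|---|
| [8] | 5.455 | 6.400 | 7.369 | 8.334 | 10.286 | 13.237 | 17.192 | 28.125 | 36.100 |
| Theorem 3 | 5.446 | 6.398 | 7.360 | 8.308 | 10.247 | 13.196 | 17.125 | 28.035 | 35.997 |

■ **Table 1** Exponents of the running time, rounded up.

**Application to affine degeneracy testing.** Suppose that $k$ point sets in $\mathbb R^{k-1}$ each lie on a polynomially parameterized curve. As observed in [8], the condition that $k$ points lie on a hyperplane is a determinant in their parameters. Its degree grows with $k$ and with the degrees of the curves, so a degree-independent exponent is useful here.

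▶ **Corollary 4.** *Let $k\ge7$. Given $k$ sets of $n$ points in $\mathbb R^{k-1}$, each specified by parameter values on a polynomially parameterized curve of constant degree, one can decide in expected time $O^*(n^{k-\sigma_k})$ whether some hyperplane contains a point of every set.*

**Outline of the method.** We group the $t$ point coordinates into pairs. For each pair, we color the hypersurfaces locally by their slope in the corresponding coordinate plane. This step adapts the lifting of Sharir and Zahl [15].

Consider two nearby grid points that differ only in one pair of coordinates. For all colors but one, the two points are comparable: every hypersurface of that color that has the first point on its positive side has the second there too, or the same holds with the points exchanged. Inferring signs from a few comparisons is in the spirit of Kane, Lovett and Moran [13].

The main new step combines these two-dimensional orders into long sequences of large, consecutively ordered sets, which we call *ladders*. One binary search per ladder discards all but one of its sets. The remaining set is large enough for Theorem 2 to give a further saving.

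**Organization of the paper.** Section 2 proves the decomposition theorem. Section 3 applies it to $k$-POL.

# 2 Hopcroft's problem on a grid

## 2.1 Statement

Fix $t\ge2$, and put $j=\lfloor t/2\rfloor$ and $h=\lceil t/2\rceil$. Let $X=A_1\times\dots\times A_t$, where $n$ is a power of two, and let $Q$ be a set of $M=n^{O(1)}$ points in $\mathbb R^s$.

A zero $(x,w)\in X\times Q$ of $F$ is *proper* if $F(\cdot,w)$ does not vanish identically on any axis-parallel line through $x$. A *subproblem* is a pair of sets $P_a\subseteq X$ and $Q_a\subseteq Q$. It *covers* the elements of $P_a\times Q_a$.

▶ **Theorem 5.** *Let $1\le\lambda\le n$. Let $1\le R\le (n/\lambda)^2$ if $t$ is even, and $1\le R\le n/\lambda$ if $t$ is odd. In expected time*
$$O^*\big(M\lambda^{t-1}R^{h-1}+n^{2t}\lambda^{-h}\big)$$
*one can either find a zero of $F$ in $X\times Q$, or list subproblems that together cover all proper zeros. The subproblems are of two kinds.*

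*(a) The* light *subproblems satisfy*
$$\max|P_a|=O\!\left(\frac{(n/\lambda)^t}{R^h}\right),\quad \sum|P_a|=O^*(n^t\lambda^j),\quad \sum|Q_a|=O^*(M\lambda^{t-1}R^{h-1}).$$

*(b) The* heavy *subproblems form $O(\log n)$ groups. Each group has a parameter $\mu\ge1$ and satisfies*
$$\max|Q_a|=O^*(M/\lambda^2),\quad \sum|P_a|=O^*(n^tR/\mu),\quad \sum|Q_a|=O^*(M\lambda^{t-1}\mu^{t-2}).$$

## 2.2 Tools

We use three known facts. In the first two, the constants in the degree and counting bounds do not depend on $D$.

**(F1)** [12, 1] Given $m$ semi-algebraic sets in $\mathbb R^d$, of dimension at most $e$ and constant complexity, and a constant $D$, one can compute in expected time $O(m)$ a nonzero polynomial $f$ of degree $O(D)$ such that each connected component of $\mathbb R^d\setminus Z(f)$ meets $O(m/D^{d-e})$ of the sets. Here $Z(f)$ is the real zero set of $f$.

**(F2)** [6] A semi-algebraic set of dimension at most $e$ and constant complexity meets $O(D^e)$ connected components of the complement of the zero set of a polynomial of degree $O(D)$.

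**(F3)** (Thom's lemma [7]) For a finite family of univariate polynomials closed under differentiation, the set of points with a given sign vector is an interval, possibly empty or a single point.

**Boxes.** On each axis, choose separating values between consecutive elements of $A_i$ and at both ends. For a power of two $E\le n$, these define $E^t$ open *boxes of level $E$*, each containing $g=n/E$ consecutive values in every coordinate. Each box of level $E<n$ has $2^t$ children of level $2E$.

Let $D$ be a large constant power of two. Decreasing $\lambda$ by a constant factor, we may assume $\lambda=D^L$. For any constant $C$ independent of $D$, we can choose $D$ so that $C^L\le n^\varepsilon$.

**Reduced polynomials.** For $w\in Q$, let $G_w$ be the product of the distinct irreducible factors of $F(\cdot,w)$ that involve all $t$ variables. Put $G_w=1$ if $F(\cdot,w)\equiv0$. We can compute $G_w$ in constant time: if $H$ is the squarefree part of $F(\cdot,w)$, then $G_w=H/\gcd(H,\prod_i\partial_iH)$.

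Every zero of $G_w$ is a zero of $F(\cdot,w)$, and every proper zero $(x,w)$ has $G_w(x)=0$. Moreover, $G_w$ is coprime to each of its partial derivatives.

## 2.3 Coloring the slopes

For each $i\le j$ we build a tree for the pair of coordinates $u=x_{2i-1}$ and $v=x_{2i}$. The *lift* of $w$ is
$$\Lambda_w=\{(x,z)\in\mathbb R^{t+1} : G_w(x)=0,\ \partial_vG_w(x)\ne0,\ z=-\partial_uG_w(x)/\partial_vG_w(x)\}.$$
It has dimension at most $t-1$.

A node $\nu$ of depth $\delta$ has a box $B_\nu$ of level $D^\delta$ and a list $Q_\nu\subseteq Q$. The root has list $Q$, and the leaves have depth $L$. At an inner node, apply (F1) to the lifts of the elements of $Q_\nu$, obtaining a polynomial $f_\nu(x,z)$. Take $f_\nu=1$ if the list is empty.

The node has one child for every nonempty region $\omega\cap(B'\times\mathbb R)$, where $\omega$ is a component of $\mathbb R^{t+1}\setminus Z(f_\nu)$ and $B'\subset B_\nu$ is a box of level $D^{\delta+1}$. The child has box $B'$. Its list consists of the $w\in Q_\nu$ whose lift meets the region.

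Apply (F2) to the product of $f_\nu$ and the $O(D)$ linear polynomials that define the sub-boxes. There are $O(D^{t+1})$ child regions, a lift meets $O(D^{t-1})$ of them, and a line parallel to the $z$-axis meets $O(D)$. By (F1), list sizes drop by a factor $\Omega(D^2)$ at each step. Consequently:

**(T1)** Each $w$ belongs to $O^*(D^{\delta(t-1)})$ lists at depth $\delta$.

**(T2)** Each leaf list has size $O^*(M/\lambda^2)$.

The tree is built in expected time $O^*(M\lambda^{t-1}+\lambda^{t+1})$.

Let $b_\nu(x)$ be the squarefree part of the leading coefficient of $f_\nu$ with respect to $z$. Let $\mathcal P_\nu$ consist of $f_\nu$, the polynomial $\partial_ub_\nu+z\,\partial_vb_\nu$, and all their $z$-derivatives.

Let $x$ lie in a box of level $\lambda$. The *color* of $(x,z)$ is the record of the following walk from the root. At an inner node $\nu$, record $\nu$ and the sign vector of $\mathcal P_\nu$ at $(x,z)$. If $f_\nu(x,z)=0$, stop. Otherwise move to the child whose region contains $(x,z)$.

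The color is *ordinary* if the walk reaches a leaf, which we also record. It is *rigid* if the walk stops at a node $\nu$ and some $\Psi\in\mathcal P_\nu$ has $\Psi=0$ and $\partial_z\Psi\neq0$ at $(x,z)$. A color is *present* at $x$ if it is the color of $(x,z)$ for some $z$.

▶ **Lemma 6.**

1. *At any $x$, only $O^*(\lambda)$ colors are present, and they can be listed in time $O^*(\lambda)$.*
2. *If $(x,z)$ and $(x,z')$ have different colors, then the sign of $z-z'$ is determined by the two colors, independently of $x$.*
3. *If $(x,z)$ and $(x,z')$ have the same rigid color, then $z=z'$.*

**Proof.** For fixed $x$, the walks visit $O^*(\lambda)$ nodes in total. The color changes only at roots of those polynomials of these nodes that do not vanish identically in $z$. This proves (1).

For (2), suppose that the two walks record the same signs at $\nu$. By (F3), $f_\nu(x,\cdot)$ has constant sign between $z$ and $z'$, so both walks stop or both enter the same child. The first difference between the colors is therefore a difference of sign vectors at a common node.

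At that node, choose $\Psi\in\mathcal P_\nu$ whose two signs differ, while the signs of all its higher $z$-derivatives agree. By (F3), $\partial_z\Psi(x,\cdot)$ has its recorded sign on the whole interval between $z$ and $z'$. This sign is nonzero, since $\Psi(x,\cdot)$ is not constant there. Together with the two signs of $\Psi$, it determines the sign of $z-z'$.

For (3), by (F3) both $z$ and $z'$ lie in an interval on which $\Psi$ vanishes and $\partial_z\Psi$ does not. That interval is a point. ◀

## 2.4 Sheets and comparable points

Let $B$ be a box of level at least $\lambda$, and let $G$ be any polynomial in $x$ of degree at most $\deg F$. A *sheet* in $B$ is a connected component $\Sigma$ of $Z(G)\cap B$ on which no partial derivative of $G$ vanishes. Its *type* $\tau\in\{+,-\}^t$ is the sign vector of $\nabla G$ on $\Sigma$.

A sheet is a connected smooth hypersurface that is closed in $B$, so it separates $B$ into two sides. Let $\operatorname{sgn}_\Sigma:B\to\{-1,0,1\}$ be the function that vanishes on $\Sigma$, is constant on each side, and agrees with the sign of $G$ near $\Sigma$. It has the following immediate property.

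$(\star)$ If $G$ has positive derivative along a smooth path in $B$ whenever the path meets $\Sigma$, then $\operatorname{sgn}_\Sigma$ is nondecreasing along the path and vanishes at most once. The symmetric statement holds for negative derivatives.

In particular, $\operatorname{sgn}_\Sigma$ is monotone in each coordinate, in the direction given by $\tau$.

Fix a tree $i$, and let $z_\Sigma=-\partial_uG/\partial_vG$ be the slope of $\Sigma$. The sheet *has color $\chi$* if $(x,z_\Sigma(x))$ has color $\chi$ for all $x\in\Sigma$.

Call a box *clean* for $w$ if it avoids all of the following sets:

- the set $K_w$ of points of $Z(G_w)$ at which some partial derivative of $G_w$ vanishes;
- for each inner node $\nu$ of any tree with $w\in Q_\nu$, the set $K_w^\nu$ of points of $(Z(G_w)\setminus K_w)\cap B_\nu$ at which the sign vector of $\mathcal P_\nu$ at the lifted point is not locally constant along $Z(G_w)$.

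▶ **Lemma 10.** *For each $w$ and each level $E\ge\lambda$, only $O^*(\lambda E^{t-2})$ boxes are not clean, and they can be listed within this time bound.*

*In a clean box $B$ of level at least $\lambda$, every component of $Z(G_w)\cap B$ is a sheet, and has an ordinary or rigid color in each tree. If this color is ordinary, then $w$ belongs to the list of its leaf.*

**Proof.** All the sets above have constant complexity and dimension at most $t-2$. For $K_w$ this follows from coprimality. The set $K_w^\nu$ is contained in a union of boundaries of semi-algebraic subsets of a $(t-1)$-manifold.

By (F2), $K_w$ meets $O(E^{t-2})$ boxes of level $E$. If $\nu$ has depth $\delta$, then $K_w^\nu$ meets $O((E/D^\delta)^{t-2})$ such boxes. By (T1), the total is
$$\sum_{\delta\le L}O^*\big(D^{\delta(t-1)}(E/D^\delta)^{t-2}\big)=O^*(\lambda E^{t-2}).$$
We list the boxes by tracing each set down the hierarchy of boxes.

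Now let $B$ be clean and $x\in Z(G_w)\cap B$. By induction along the walk of the lifted point, $w$ belongs to the list of every visited node. All recorded signs are therefore locally constant along $Z(G_w)$, and so is the walk. Hence the color is constant on each component.

It remains to show that the color is rigid if the walk stops at an inner node $\nu$. If some $z$-derivative of $f_\nu$ is nonzero at the lifted point, take $\Psi$ to be the derivative that precedes the first nonzero one.

Otherwise, $f_\nu(x',\cdot)\equiv0$ for all $x'\in Z(G_w)$ near $x$, so $b_\nu$ vanishes at these points. Let $\pi$ be the irreducible factor of $G_w$ that vanishes at $x$. Since $x$ is a regular point of $Z(\pi)$, a polynomial that vanishes on $Z(\pi)$ near $x$ is divisible by $\pi$. Thus $b_\nu=\pi b'$, and $\pi\nmid b'$ because $b_\nu$ is squarefree.

On $Z(\pi)$ we have $\nabla b_\nu=b'\nabla\pi$. So $\Psi=\partial_ub_\nu+z\,\partial_vb_\nu$ vanishes on the lift. Its derivative $\partial_z\Psi=b'\partial_v\pi$ does not vanish identically on $Z(\pi)$ near $x$. As its sign is locally constant, it is nonzero at $x$. ◀

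An *$i$-slice* of $B$ is a maximal subset of $X\cap B$ whose points agree outside the coordinates $x_{2i-1},x_{2i}$. Fix $B$, $\tau$ and $i$. For points $p,p'$ in the same $i$-slice, write $p\succeq_\chi p'$ if
$$\operatorname{sgn}_\Sigma(p)\ge\operatorname{sgn}_\Sigma(p')\quad\text{for every sheet }\Sigma\text{ in }B\text{ of type }\tau\text{ and color }\chi.$$
Here $\Sigma$ ranges over the sheets of *all* polynomials of degree at most $\deg F$.

This relation can be tested in polylogarithmic time. Indeed, by Hardt's triviality theorem [7], the sheets and their sides form a semi-algebraic family of constant complexity, parameterized by the coefficients of $G$, the endpoints of $B$ and a point of $\Sigma$. Having color $\chi$ is a condition on $O(\log n)$ polynomials of constant degree. The relation is thus a first-order sentence with $O(1)$ variables and $O(\log n)$ such polynomials, and the decision procedures of [7] apply.

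▶ **Lemma 11.** *Fix $B$, $\tau$ and $i$. Two points of an $i$-slice are incomparable under $\succeq_\chi$ for at most one color $\chi$, and this color is not rigid.*

**Proof.** We work in the plane of the slice. Reflecting an axis negates all slopes, which does not affect the argument, so assume that $\tau$ is positive in $u$ and $v$. Points that are comparable coordinatewise are comparable for every color. We may therefore assume that $p=(u_0,v_0)$ and $p'=(u_1,v_1)$, with $u_0<u_1$ and $v_0>v_1$.

Let $\Sigma$ and $\Sigma'$ be sheets of type $\tau$, defined by $G$ and $G'$, such that
$$\operatorname{sgn}_\Sigma(p)>\operatorname{sgn}_\Sigma(p')\qquad\text{and}\qquad\operatorname{sgn}_{\Sigma'}(p)<\operatorname{sgn}_{\Sigma'}(p').\tag{1}$$
We claim that they have a common point in the rectangle spanned by $p$ and $p'$ at which $z_\Sigma\ge z_{\Sigma'}$.

By monotonicity, $\operatorname{sgn}_\Sigma$ is nonnegative on the top side of the rectangle and nonpositive on the bottom side. Hence $\Sigma$ crosses the rectangle in the graph $\gamma$ of a smooth function on $[u_0,u_1]$. The graph starts weakly below $p$, where $\operatorname{sgn}_{\Sigma'}\le0$, and ends weakly above $p'$, where $\operatorname{sgn}_{\Sigma'}\ge0$.

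At a point of $\gamma\cap\Sigma'$, the derivative of $G'$ along $\gamma$ is $(z_\Sigma-z_{\Sigma'})\,\partial_vG'$. If this were negative at every such point, then by $(\star)$, $\operatorname{sgn}_{\Sigma'}$ would be nonincreasing along $\gamma$ and vanish at most once. This contradicts the signs at the endpoints, and proves the claim.

If $p$ and $p'$ are incomparable for a color, then that color contains sheets of both kinds in (1). Suppose this happens for two colors $\chi\ne\chi'$. The claim gives a point at which a slope of color $\chi$ is at least a slope of color $\chi'$. Exchanging the colors gives a point with the reverse inequality. Both inequalities are strict, since the colors differ. This contradicts Lemma 6(2).

Finally, suppose that $\Sigma$ and $\Sigma'$ satisfy (1) and have the same rigid color. At any common point they have equal slopes, by Lemma 6(3). In the plane of the slice, both solve the differential equation $\Psi(u,v,dv/du)=0$, and $\partial_z\Psi\ne0$. By the implicit function theorem and uniqueness of solutions, they coincide near that point.

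So $\gamma\cap\Sigma'$ is nonempty, open and closed in $\gamma$, and hence $\gamma\subset\Sigma'$. The two sheets then meet the vertical lines through $p$ and $p'$ in the same points. They therefore give the same signs to $p$ and to $p'$, contradicting (1). ◀

## 2.5 Ladders

Let $Y=Y_1\times\dots\times Y_h$, with $m_i=|Y_i|$ and $m=|Y|$. An *$i$-fiber* is a maximal set of points that agree outside the factor $Y_i$.

Suppose that a relation $\succeq$ is given on those pairs of a set $U\subseteq Y$ that lie in a common fiber. We use the same symbol for its transitive closure. A *ladder* is a sequence of disjoint sets $S_1,\dots,S_q\subseteq U$, its *rungs*, together with *pivots* $p_0,\dots,p_q\in U$, such that
$$p_{a-1}\succeq x\succeq p_a\qquad\text{for all }x\in S_a.$$
A single set without pivots also counts as a ladder, with one rung.

▶ **Lemma 12.** *Let $1\le R\le\min_i m_i$, let $N=m/R^h$, and fix $\varepsilon>0$. Suppose that, for every $i$, each point of $U$ is incomparable under the given relation with fewer than $m_i/R$ other points of $U$ in its $i$-fiber.*

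*Then $U$ can be partitioned into the rungs of $O(R^{h-1}m^\varepsilon\log (2m))$ ladders, with at most $N$ points per rung, in time $O(|U|\,m^{1+\varepsilon})$.*

**Proof.** Put $\Delta_i=m_i/R\ge1$, so that $\prod_i\Delta_i=N$. Sort the strongly connected components of the given relation topologically, and order each component arbitrarily. In the resulting linear order, the higher of two comparable points is $\succeq$ the lower one. This takes time $O(|U|m)$.

We extract ladders one at a time. Let $V\subseteq U$ be the set of points not yet covered, and put
$$c=1+\lceil1/\varepsilon\rceil,\qquad q=\left\lfloor\frac{|V|R}{6chm}\right\rfloor.$$
If $q=0$, then $|V|=O(NR^{h-1})$, and we finish by splitting $V$ into $O(R^{h-1})$ one-rung ladders. Assume $q\ge1$.

*Peeling.* Put $V_0=V$ and perform $qch$ steps, cycling through the directions $1,\dots,h$. If step $e$ has direction $i$, obtain $V_e$ from $V_{e-1}$ by deleting the lowest $\lceil2\Delta_i\rceil$ points of every $i$-fiber, or all of its points if it has fewer. A step deletes at most $3\Delta_im/m_i=3m/R$ points, so $V_{qch}$ is nonempty.

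A point $p\in V_e$ is comparable with at least $\Delta_i$ of the points deleted from its fiber in step $e$. Call these its *successors* in step $e$. They lie in $V_{e-1}$, they are lower than $p$, and $p\succeq p'$ for each successor $p'$.

*One rung.* Start from $p\in V_e$, where $e$ is a positive multiple of $ch$, and follow successors in steps $e,e-1,\dots,e-ch+1$. There are at least $N^c$ such paths.

Divide each path into $c$ rounds of $h$ steps. A round uses each direction once, so it is determined by its two endpoints. Some point $p'\in V_{e-ch}$ ends at least $N^c/m$ of the paths. Let $S$ be the set of points that occur between two consecutive rounds on these paths. Each of these paths is determined by $c-1$ points of $S$, so
$$|S|^{c-1}\ge N^c/m,\qquad\text{and hence}\qquad|S|\ge Nm^{-\varepsilon}.$$
Every $x\in S$ satisfies $p\succeq x\succeq p'$ and lies strictly between $p$ and $p'$ in the linear order. We keep at most $\lfloor N\rfloor$ points of $S$ as a rung, which then has size at least $Nm^{-\varepsilon}/2$.

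*One ladder.* Start from any $p_0\in V_{qch}$ and repeat this construction $q$ times, using each endpoint as the next pivot. The rungs lie in disjoint intervals of the linear order, so they form a ladder. It covers
$$\Omega(qNm^{-\varepsilon})=\Omega\big(|V|\,m^{-\varepsilon}/R^{h-1}\big)$$
points. The process therefore ends after $O(R^{h-1}m^\varepsilon\log(2m))$ ladders.

To compute a rung, count the paths by dynamic programming, and then trace back from $p'$. A point has $O(\Delta_i)=O(N)$ successors per step, so this takes time $O(mN)$, including the corresponding peeling steps. Since the rung covers $\Omega(Nm^{-\varepsilon})$ points, the time bound follows. ◀

## 2.6 Proof

**Proof of Theorem 5.** Build the $j$ trees. Put $N=(n/\lambda)^t/R^h\ge1$, and let $E^*$ be the first level, starting from $\lambda$, whose boxes contain at most $N$ points of $X$.

For a level $E=\mu\lambda<E^*$, with $g=n/E$, put
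$$R_\mu=R/\mu^{t/h}.$$
Then $R_\mu>1$ and $g^t/R_\mu^h=N$. We have $1\le t/h\le2$, with $t/h=2$ for even $t$. Hence $R_\mu\le R/\mu$, and $R_\mu$ is at most $g^2$ for even $t$ and at most $g$ for odd $t$.

**Processing the points.** Consider a box $B$ of such a level and a type $\tau$. Call $p\in X\cap B$ *heavy* for a color $\chi$ of tree $i$ if $\chi$ is present at $p$, and $p$ is incomparable under $\succeq_\chi$ with at least $g^2/R_\mu$ points of its $i$-slice.

The slice has $g^2$ points. So by Lemma 11, a point is heavy for at most $R_\mu$ colors of each tree, and never for a rigid color. For each $(B,\tau,i,\chi)$ with $\chi$ ordinary, create a heavy subproblem whose point set consists of the corresponding heavy points.

A *class* is a tuple $(B,\tau,\chi_1,\dots,\chi_j)$, with one color from each tree. Let $U$ be the set of points of $X\cap B$ at which all the $\chi_i$ are present and which are heavy for none of them.

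View $X\cap B$ as a product of $h$ factors: the $j$ coordinate pairs, and the last coordinate if $t$ is odd. Use $\succeq_{\chi_i}$ on the $i$-slices. On the fibers of the unpaired coordinate, use the total order given by $\tau$. Lemma 12 applies with parameter $R_\mu$, and partitions $U$ into $O^*(R_\mu^{h-1})$ ladders with rungs of size at most $N$. Create a light subproblem for each rung.

Also create a light subproblem with point set $X\cap B$ for every box $B$ of level $E^*$.

By Lemma 6(1), each point belongs to $O^*(\lambda^j)$ sets $U$ per level. Finding the heavy points takes time $O^*(n^t\lambda g^2)$ per level. Building the ladders of all nonempty sets $U$ takes time $O^*(n^t\lambda^jg^t)$. Both bounds are $O^*(n^{2t}\lambda^{-h})$, as is the term $\lambda^{t+1}$ in the cost of the trees.

**Processing the hypersurfaces.** For $w\in Q$, call a box *active* if it has level $\lambda$ and meets $Z(G_w)$, or if it is a child of an active box of level less than $E^*$ that is not clean. By (F2) and Lemma 10, the number of active boxes of level $\mu\lambda$, and the time to list them, is
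$$O^*(\lambda^{t-1}\mu^{t-2}).\tag{2}$$

Add $w$ to the light subproblem of every active box of level $E^*$. In a clean active box of smaller level, $G_w$ has $O(1)$ sheets. For each sheet $\Sigma$, find its class by examining one of its points, and do the following.

- For each ordinary color of $\Sigma$, add $w$ to the corresponding heavy subproblem.
- Search each ladder of the class. The function $\operatorname{sgn}_\Sigma$ respects $\succeq$, so it is nonincreasing on the pivots. A binary search finds a pivot on $\Sigma$ if there is one, and in that case we report a zero and halt. Otherwise there is at most one index $a$ with $\operatorname{sgn}_\Sigma(p_{a-1})>0>\operatorname{sgn}_\Sigma(p_a)$, and we add $w$ to the subproblem of that rung. If the ladder has no pivots, add $w$ to the subproblem of its only rung.

**Correctness.** Suppose that the algorithm does not halt with a zero, and let $(x,w)$ be a proper zero. Then $G_w(x)=0$, so $x$ lies in an active box that is clean or has level $E^*$. At level $E^*$ the pair is covered directly.

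Otherwise $x$ lies on a sheet $\Sigma$, all of whose colors are present at $x$. If $x$ is heavy for one of them, a heavy subproblem covers the pair. If not, $x$ lies in a rung of a ladder of the class of $\Sigma$. When this ladder has pivots, the two that enclose the rung satisfy $\operatorname{sgn}_\Sigma(p_{a-1})\ge0\ge\operatorname{sgn}_\Sigma(p_a)$. Neither lies on $\Sigma$, so the search selects this rung.

**Sizes.** The bounds on the point sets follow from the construction. At level $\mu\lambda<E^*$, by (2), each $w$ searches
$$O^*\big(\lambda^{t-1}\mu^{t-2}R_\mu^{h-1}\big)=O^*\big(\lambda^{t-1}R^{h-1}\mu^{t/h-2}\big)=O^*(\lambda^{t-1}R^{h-1})$$
ladders. At all levels, including $E^*$, we have $\mu\le2R^{h/t}$, so (2) is also $O^*(\lambda^{t-1}R^{h-1})$. This proves (a) and the time bound.

For (b), group the heavy subproblems by level. Their point sets have total size $O(n^tR_\mu)=O(n^tR/\mu)$. The bound on $\sum|Q_a|$ is (2), summed over $Q$. By Lemma 10, each $Q_a$ is contained in a leaf list, so (T2) bounds its size. ◀

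# 3 A faster real RAM algorithm for $k$-POL

Write $k=t+s$ with $t,s\ge2$. Let $\alpha,\beta$ be as in Theorem 2, and $j,h$ as in Section 2. We will use the identities
$$t\alpha+\beta=s\beta+\alpha=1,\qquad(t-1)\alpha=(s-1)\beta=1-\alpha-\beta.$$
Put $\sigma_0=2-\alpha-\beta$.

▶ **Proposition 13.** *Let $k\ge7$ and $0\le\ell\le1$. Let $0\le r\le2(1-\ell)$ if $t$ is even, and $0\le r\le1-\ell$ if $t$ is odd. Then $k$-POL can be solved with saving $\min\{5/2,\,s_1,\,s_2,\,s_3,\,s_4\}$, where*
$$\begin{aligned}
s_1&=\sigma_0+j(\alpha r-\beta\ell), & s_2&=\sigma_0+\beta\big((s-1)\ell-sr\big),\\
s_3&=t-(t-1)\ell-(h-1)r, & s_4&=s-t+h\ell.
\end{aligned}$$

**Proof.** Covering each input set by two subsets whose size is a power of two, we may assume that $n$ is a power of two. Take $Q=A_{t+1}\times\dots\times A_k$, so $M=n^s$.

If a zero is not proper, then one of its first $t$ coordinates can be replaced by any value. For each $i\le t$, we therefore fix $x_i$ to an arbitrary element of $A_i$ and solve the resulting $(k-1)$-POL instance using Theorem 2. Since $\kappa_{k-1}\ge3/2$, this takes time $O^*(n^{k-5/2})$. If no zero is found, all zeros are proper.

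Apply Theorem 5 with $\lambda=n^\ell$ and $R=n^r$. This takes time $O^*(n^{k-s_3}+n^{k-s_4})$, which also bounds the total size of the subproblems. Solve each subproblem by Theorem 2. It remains to bound the sum of the terms $|P_a|^{1-\alpha}|Q_a|^{1-\beta}$.

For the light subproblems, Hölder's inequality and $(1-\alpha)/\beta=s$ give
$$\sum|P_a|^{1-\alpha}|Q_a|^{1-\beta}\le\big(\max|P_a|\big)^{(s-1)\beta}\Big(\sum|P_a|\Big)^{\beta}\Big(\sum|Q_a|\Big)^{1-\beta}.$$
By Theorem 5(a), the exponent of $n$ on the right is at most
$$(t-1)\alpha\,(t-t\ell-hr)+\beta(t+j\ell)+t\alpha\big(s+(t-1)\ell+(h-1)r\big)=k-\sigma_0+j\beta\ell-j\alpha r=k-s_1.$$

For a group of heavy subproblems, Hölder's inequality and $(1-\beta)/\alpha=t$ give
$$\sum|P_a|^{1-\alpha}|Q_a|^{1-\beta}\le\Big(\sum|P_a|\Big)^{1-\alpha}\Big(\sum|Q_a|\Big)^{\alpha}\big(\max|Q_a|\big)^{(t-1)\alpha}.$$
After substituting Theorem 5(b), the exponent of $\mu$ is $(t-1)\alpha-1<0$, so we may drop this factor. The exponent of $n$ is
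$$(1-\alpha)(t+r)+\alpha\big(s+(t-1)\ell\big)+(t-1)\alpha(s-2\ell)=k-\sigma_0+s\beta r-(s-1)\beta\ell=k-s_2.$$
There are $O(\log n)$ groups, which completes the proof. ◀

**Proof of Theorem 3.** A saving for $k$ is also a saving for every larger $k$, since we can try all $n$ values of an additional variable. Table 2 lists admissible parameters for Proposition 13. The saving in each row follows by substitution, and exceeds the previous saving throughout the range assigned to that row. This proves (1) and (2).

| $k$ | $t$ | $\ell$ | $r$ | saving at least | used for | largest $\kappa$ in this range |
|---|---|---|---|---|---|---|
| 7 | 3 | 44/83 | 32/83 | 129/83 | 7 | 17/11 |
| 8 | 3 | 35/68 | 25/68 | 109/68 | 8 | 8/5 |
| 9 | 4 | 345/553 | 270/553 | 907/553 | 9 | 31/19 |
| 10 | 4 | 8/13 | 6/13 | 22/13 | 10–11 | 49/29 |
| 12 | 4 | 0.600 | 0.425 | 1.753 | 12–14 | 1.75 |
| 15 | 6 | 0.635 | 0.506 | 1.804 | 15–18 | 1.8 |
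| 19 | 6 | 0.635 | 0.472 | 1.875 | 19–29 | $<1.871$ |
| 30 | 8 | 0.650 | 0.478 | 1.965 | 30–37 | $<1.898$ |
| 38 | 10 | 0.667 | 0.496 | 2.003 | $\ge38$ | $<2$ |

■ **Table 2** Parameters for Proposition 13.

For (3), let $t$ be an even integer of order $\sqrt k$, and take
$$\ell=\tfrac34\left(1-\tfrac1t\right),\qquad r=\tfrac12\left(1-\tfrac1t\right).$$
Then $r\le2(1-\ell)$. We have $\alpha=O(1/t)$, $\beta=O(1/s)$, $j\alpha=(1-\beta)/2$ and $s\beta=1-\alpha$. Hence
$$s_1=2+\frac r2-O\!\left(\frac1t+\frac ts\right),\qquad s_2=2+\ell-r-O\!\left(\frac1t+\frac1s\right),\qquad s_3=\frac94-\frac5{4t}.$$
Each of these equals $\frac94-O(k^{-1/2})$, and $s_4$ tends to infinity with $k$. We let $\sigma_k$ be the best saving obtained by these choices. ◀

# Conclusion

The exponent $k-2$ is not a barrier for $k$-POL, even when the exponent must be independent of the degree. The natural stronger statement is that a degree-independent saving can be made to tend to infinity with $k$. We have neither proved nor disproved it.

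Our limit $9/4$ comes from three constraints. For $s\gg t\gg1$, the light subproblems gain a factor of about $\sqrt R$ over the method of [8], the heavy ones gain about $\lambda/R$, and the two-dimensional slices force $R\le(n/\lambda)^2$. An unbounded saving seems to require an analogue of Lemma 11 for slices of higher dimension and for derivatives of higher order. It would also be interesting to improve the real RAM exponents for $k=4$ and $k=6$, where our method gives no gain.
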